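\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,wasysym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\V{{\cal V}}
\def\C{{\cal C}}
\def\R{\mathbb{R}}
\def\tr{\operatorname{tr}}
\def\Hess{\operatorname{Hess}}

\begin{document}

\title{Closed spacelike surfaces with prescribed null expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pairs of functions which occur as the null expansions of a closed spacelike surface in a given spacetime are studied. Suppose that neither function vanishes identically. If the pair takes both signs, it occurs in every open set of every spacetime, for every genus. Otherwise its occurrence is decided, up to one borderline case, by a number measuring how strongly surfaces can be trapped. The $C^1$ limits of surfaces with given expansions are also characterized. As a consequence, exactly 284 of the 313 types in Senovilla's primary classification are realized by spheres in all spacetimes, and exactly 233 by closed acausal surfaces of each genus in flat spacetime. The method works in any dimension.
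\end{abstract}

\section{Introduction}
The aim of this paper is to find which classes of closed spacelike surfaces are present in a given spacetime. The primary global classification of Senovilla \cite{S1} sorts surfaces by the combinations of signs taken by their two null expansions. In \cite{S1} the number of types is estimated, and an example is sketched in which most of them arise when the metric is chosen for the purpose. Existence in a {\em fixed} spacetime is posed as an open problem.

Earlier work provides obstructions and particular examples. Mars and Senovilla \cite{MS} excluded closed trapped, nearly trapped and marginally trapped surfaces from spacetimes with a timelike Killing field. They asked whether a closed surface in a static spacetime can have an everywhere causal mean curvature vector. For flat spacetime a negative answer was conjectured in \cite{S1}, see also \cite{S2}, and a partial negative answer was stated in \cite{Kh}. Marginally trapped examples in warped products are given in \cite{FHO}.

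Here the expansions themselves are prescribed, and not only their signs. There are three groups of results:
\begin{enumerate}
\item under a mild non-degeneracy condition, a closed surface is a $C^1$ limit of surfaces with prescribed expansions if and only if its own expansions lie in an explicit convex set (Theorem \ref{th:approx});
\item apart from marginal and borderline cases, the realizable pairs depend on the spacetime only through two numbers (Theorem \ref{th:general}), and they are found explicitly in several spacetimes (Theorem \ref{th:special});
\item the 302 non-marginal primary types fall into nine classes under $C^1$ approximation, and seven of these classes are present in every spacetime (section \ref{sec:primary}).
\end{enumerate}
The general theorems assume no symmetry, field equation or energy condition. They imply that the conjecture of \cite{S1} is false, and they contradict the statement of \cite{Kh}; see subsection \ref{subsec:star}.

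Two ideas are borrowed. Composing the prescribed function with a diffeomorphism and solving in $W^{2,p}$ is the method of Kazdan and Warner for scalar curvature \cite{KW}. Reaching a convex hull by fast oscillation is the principle of convex integration \cite{G}, which has been applied to curves of prescribed curvature in \cite{W,GR}. For prescribed mean curvature in $\R^3$ see \cite{An}. In our problem the admissible values may form a curve in the plane, so the strong $L^p$ approximation of \cite{KW} is not available. It will be replaced by weak approximation.

\subsection{Basic concepts and notation}
Let $(\V,g)$ be a smooth time-oriented Lorentzian manifold of dimension $n+2$, with $n\geq 2$, and let $S$ be a closed connected $n$-manifold. A {\em surface} is a smooth spacelike imbedding $\Phi:S\to\V$ together with future null normal fields $\ell,k$ such that $g(\ell,k)=-1$. When surfaces are said to converge, it is understood that the directions of their fields $\ell$ converge to that of the limit surface.

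The conventions are those of \cite{S1}. The induced metric is $\gamma$, the shape tensor is $K(X,X')=-(\nabla_XX')^\perp$, and $H=\tr K$. For a normal $N$, put $K_N=g(N,K)$ and $\theta_N=g(N,H)$. Then
$$
H=-\theta_k\,\ell-\theta_\ell\,k,\qquad g(H,H)=-2\theta_\ell\theta_k ,
$$
and every function $f$ on $\V$ satisfies
\begin{equation}
\Hess_\gamma(f\circ\Phi)=\Phi^*\Hess f-g(\nabla f,K). \label{hess}
\end{equation}
Write $\theta=(\theta_\ell,\theta_k):S\to\R^2$. The boost $(\ell,k)\to(e^u\ell,e^{-u}k)$, where $u$ is a function on $S$, changes $\theta$ into $B_u\theta$, with
$$
B_u=e^{uJ},\qquad J=\mbox{diag}(1,-1).
$$

A {\em pair} is a smooth map $F=(F_\ell,F_k):S\to\R^2$. It is {\em realized} if some surface has $\theta=F$. If $F\circ\psi$ is realized by $\Phi$ for a diffeomorphism $\psi$, then $F$ is realized by $\Phi\circ\psi^{-1}$. A pair is {\em marginal} if one of its components vanishes identically. It {\em takes both signs} if some component is positive somewhere and some component is negative somewhere.

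\section{Approximation by surfaces with given expansions}
\subsection{The convex set of a pair}
Let $I_\ell$ be the smallest of the sets $\{0\}$, $[0,\infty)$, $(-\infty,0]$, $\R$ containing the values of $F_\ell$, and define $I_k$ likewise. Set
$$
m(F)=\min_S|F_\ell F_k|,\qquad
\C(F)=\{y\in I_\ell\times I_k:\ |y_1y_2|\geq m(F)\}.
$$

\begin{lemma}\label{lem:hull}
$\C(F)$ is the closed convex hull of $\{B_sF(x): s\in\R,\ x\in S\}$.
\end{lemma}
\begin{proof}
The set $\C(F)$ is closed and contains all these points. If $m(F)>0$, then $F$ stays in one open quadrant. In that case $\C(F)$ is the convex hull of a branch of hyperbola, and this branch is the boost orbit of a value at which $|F_\ell F_k|$ is least.

If $m(F)=0$, then $\C(F)=I_\ell\times I_k$. Some value of $F$ lies on an axis, so the origin is in the closed hull. For $c>0$ and large $s$, the hull therefore contains $ce^{-s}B_sF(x)$, and hence the limit $(cF_\ell(x),0)$. In the same way it contains every $(0,cF_k(x))$. Convex combinations of these points fill $I_\ell\times I_k$.
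\end{proof}

Let $Y\subset\R^2$ be the linear span of $\C(F)$, and let $\C^\circ$ be the interior of $\C(F)$ in $Y$.

\begin{theorem}\label{th:approx}
Let $F$ be a pair and let $\Phi$ be a surface with expansions $\theta$.
\begin{enumerate}
\item[(i)] If $\Phi$ is a $C^1$ limit of surfaces whose expansions lie in $\C(F)$, then $\theta(S)\subset\C(F)$.
\item[(ii)] Conversely, suppose that $\theta(S)\subset\C(F)$ and that $\theta(x_0)\in\C^\circ$ at some point $x_0$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(A)] $F$ is not marginal;
\item[(B)] $F_\ell\equiv0$, $F_k\not\equiv0$, and $W=|K_\ell|^2+\mathrm{Ric}(\ell,\ell)$ is non-zero at $x_0$.
\end{enumerate}
Then, for each $\alpha\in(0,1)$, there are surfaces $\Phi_j\to\Phi$ in $C^{1,\alpha}$ and diffeomorphisms $\psi_j$ of $S$, isotopic to the identity, such that the expansions of $\Phi_j$ are exactly $F\circ\psi_j$.
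\end{enumerate}
\end{theorem}

In case (A), given $\theta(S)\subset\C(F)$, the point $x_0$ exists as soon as $|\theta_\ell\theta_k|\not\equiv m(F)$, and it always exists when $\C(F)=\R^2$. This assumption cannot be dropped. A totally geodesic torus in the flat spacetime $\R^{1,1}\times T^n$ has $\theta=0$, which lies in $\C(F)$ for all $F$ with $m(F)=0$. Yet by \cite{MS} no non-zero pair with $F_\ell,F_k\leq0$ is realized there.

\subsection{Proof of (i)}
Let $\Phi_j\to\Phi$ be the given sequence. Take a half-plane $\{ay_1+by_2\geq c\}$ containing $\C(F)$, a point $x\in S$ and $\epsilon>0$. Put $N=a\ell+bk$ at $x$. It is enough to show that $\theta_N\geq c$.

Choose a small hypersurface, transverse to $N$, which contains the image of a neighbourhood of $x$. On it choose a function $f_0$ whose differential at $\Phi(x)$ is the restriction of $g(N,\cdot)$, and such that $f_0\circ\Phi$ has Hessian $\epsilon\gamma$ at its critical point $x$. The Cauchy problem
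$$
g(\nabla f,\nabla f)=-2ab,\qquad f=f_0\ \mbox{on the hypersurface},\qquad \nabla f|_{\Phi(x)}=N
$$
is non-characteristic, so it has a smooth local solution.

The functions $f\circ\Phi_j$ have local minima at points $x_j\to x$. At these points $\nabla f$ is normal to $\Phi_j$, has the same norm as $N$, and tends to $N$. For large $j$ it therefore equals $a\ell_j+bk_j$ after a boost of the frame. As $\C(F)$ is boost invariant, the trace of (\ref{hess}) at $x_j$ gives
$$
c\leq g(\nabla f,H_j)\leq\tr_{\gamma_j}\Phi_j^*\Hess f .
$$
The right-hand side involves only first derivatives of $\Phi_j$. By (\ref{hess}) at $x$ it tends to $\theta_N+n\epsilon$. Letting $\epsilon\to0$ proves (i).

\subsection{Proof of (ii)}
\subsubsection{The equation}
For $\xi=(\xi^1,\xi^2):S\to\R^2$ small in $C^1$, the map
$$
\Phi_\xi(x)=\exp_{\Phi(x)}(\xi^1k+\xi^2\ell)
$$
is a spacelike imbedding. Fix a timelike vector field $T$ on $\V$. Normalize the null normals of $\Phi_\xi$ by $g(\ell_\xi,k_\xi)=-1$ and by requiring $g(\ell_\xi,T)$ to be the same function on $S$ as $g(\ell,T)$. They are then smooth functions of $(x,\xi,D\xi)$, where $D$ is the connection of $\gamma$. Since $-H$ is the trace of $\nabla d\Phi_\xi$, the expansions of $\Phi_\xi$ have the form
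\begin{equation}
\Theta(\xi)=A(x,\xi,D\xi)\,\gamma_\xi^{ab}D_aD_b\xi+A_0(x,\xi,D\xi), \label{op}
\end{equation}
where the $2\times2$ matrix $A$ and the vector $A_0$ are smooth, and $A(x,0,0)$ is the identity.

Fix $p$ with $1-n/p>\alpha$, so that the inclusion $W^{2,p}\subset C^{1,\alpha}$ is compact. Near $0$, $\Theta$ is a $C^1$ map from $W^{2,p}$ to $L^p$. Its derivative $L$ at $0$ is the Laplacian plus lower order terms, and so is Fredholm of index zero.

If $\xi\in W^{2,p}$ is small in $C^1$ and $\Theta(\xi)$ is smooth, then $\xi$ is smooth. Indeed, multiplying (\ref{op}) by $A^{-1}$ gives a scalar elliptic equation for each component, with H\"older continuous coefficients and right-hand side, and \cite[Theorem 9.19]{GT} applies repeatedly.

The cokernel of $L$ is removed by a correction supported in the non-empty open set $U=\theta^{-1}(\C^\circ)$.

\begin{lemma}\label{lem:P}
There is a bounded operator $P$ of finite rank on $L^2(S,\R^2)$, with range in $C_c^\infty(U,Y)$, such that $L+P:W^{2,p}\to L^p$ is invertible.
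\end{lemma}
\begin{proof}
Let $v\in\ker L^*$ be orthogonal to $C_c^\infty(U,Y)$. It is smooth, and we claim that it vanishes near $x_0$. In case (A) this is clear, because $Y=\R^2$.

In case (B) we have $Y=\{0\}\times\R$, so $v_2=0$ on $U$. The surfaces $\Phi_{(0,f)}$ are sections of the null hypersurface generated by $\ell$, and $\theta_\ell\equiv0$. By the Raychaudhuri equation, the first component of $L(0,f)$ is $-Wf$. Hence
$$
0=\int_S v\cdot L(0,f)=-\int_S Wfv_1\qquad\mbox{for all } f\in C_c^\infty(U),
$$
which proves the claim.

Aronszajn's theorem \cite{Ar} says that a solution of a system $|\Delta v|\leq C(|v|+|Dv|)$ on a connected manifold is zero if it vanishes on an open set. Thus $v=0$. Consequently there are $w_1,\dots,w_d\in C_c^\infty(U,Y)$ dual to a basis of $\ker L^*$. Let $e_1,\dots,e_d$ be a basis of $\ker L$, and put $P\xi=\sum_i\langle\xi,e_i\rangle_{L^2}w_i$.

If $(L+P)\xi=0$, pairing with $\ker L^*$ shows that $\xi\perp\ker L$. Then $P\xi=0$ and $L\xi=0$, so $\xi=0$. The index of $L+P$ is zero, and the lemma follows.
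\end{proof}

\subsubsection{Moving into the interior}
\begin{lemma}\label{lem:push}
Under the hypotheses of (ii) there are smooth maps $\xi_*$, arbitrarily small in $W^{2,p}$, such that all values of $\Theta(\xi_*)$ lie in $\C^\circ$.
\end{lemma}
\begin{proof}
Fix $y_0\in\C^\circ$. For small $t>0$, the inverse function theorem applied to $\Theta+P$ gives solutions $\xi_t\to0$ of
$$
\Theta(\xi_t)=(1-t)\theta+ty_0-P\xi_t .
$$
They are smooth, and the right-hand side takes values in $Y$. Let $Z\subset U$ be the union of the supports of the $w_i$. Outside $Z$ the right-hand side lies in $\C^\circ$ by convexity. On $Z$ it tends uniformly to $\theta$, and $\theta(Z)$ is a compact subset of $\C^\circ$.
\end{proof}

Fix such a $\xi_*$, so small that $D\Theta(\xi_*)+P$ is invertible, and put $\theta_*=\Theta(\xi_*)$. By a diagonal argument it suffices to approximate $\Phi_{\xi_*}$.

\subsubsection{Oscillation and exact solution}
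The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:mix}
Let $\theta_*:S\to\C^\circ$ be smooth. There are a closed ball $Y_0\subset Y$ about $0$, diffeomorphisms $\psi_j$ isotopic to the identity, and smooth functions $u_j$ on $S\times Y_0$ with the following properties. The $u_j$ and their derivatives along $Y_0$ are bounded independently of $j$. For every continuous $w:S\to Y_0$, the maps
$$
F_j[w](x)=B_{u_j(x,w(x))}F(\psi_j(x))
$$
converge weakly in $L^p$ to $\theta_*+w$.
\end{lemma}

We shall solve, for large $j$, the equation
\begin{equation}
\Theta(\xi_*+\eta)=F_j[-P\eta]. \label{goal}
\end{equation}
Apply the fundamental theorem of calculus to the terms of (\ref{op}) which do not contain $D^2\eta$. This gives
$$
\Theta(\xi_*+\eta)=\theta_*+L_\eta\eta ,
$$
where $L_\eta$ is a linear second order operator whose coefficients are smooth functions of $(x,\eta,D\eta)$, and $L_0=D\Theta(\xi_*)$. In the operator norm from $W^{2,p}$ to $L^p$, $L_\eta$ depends continuously on $\eta\in C^1$.

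Let ${\cal B}$ be a closed ball about $0$ in $C^{1,\alpha}$, regarded as a compact convex subset of $C^1$. Take it so small that, for all $\eta\in{\cal B}$, the operator $L_\eta+P$ is invertible and $P\eta$ takes values in $Y_0$. Define continuous maps ${\cal T}_j:{\cal B}\to W^{2,p}$ by
$$
{\cal T}_j(\eta)=(L_\eta+P)^{-1}\big(F_j[-P\eta]-\theta_*+P\eta\big).
$$
Their fixed points solve (\ref{goal}). We claim that
\begin{equation}
\sup_{\eta\in{\cal B}}\|{\cal T}_j(\eta)\|_{C^{1,\alpha}}\longrightarrow0 . \label{small}
\end{equation}

If not, these norms stay away from zero along a subsequence of indices $j$ and points $\eta_j$, and we may assume that $\eta_j\to\eta$ in $C^1$. By the bounds in Lemma \ref{lem:mix}, $F_j[-P\eta_j]-F_j[-P\eta]\to0$ uniformly. Therefore $F_j[-P\eta_j]-\theta_*+P\eta_j\to0$ weakly in $L^p$. The inverses $(L_{\eta_j}+P)^{-1}$ converge in norm. Hence ${\cal T}_j(\eta_j)\to0$ weakly in $W^{2,p}$, and so strongly in $C^{1,\alpha}$. This contradiction proves (\ref{small}).

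For large $j$, then, ${\cal T}_j$ maps ${\cal B}$ into itself, and Schauder's theorem gives a fixed point. These fixed points tend to $0$ in $C^{1,\alpha}$ by (\ref{small}). They are smooth, because $P\eta$ is smooth and hence so is the right-hand side of (\ref{goal}). The resulting surfaces have expansions $B_u(F\circ\psi_j)$ with $u$ smooth, and a boost of the frame removes $B_u$. This completes the proof of Theorem \ref{th:approx}.

\section{The realizable pairs}
From now on $S$ is assumed to admit an imbedding in $\R^{n+1}$ with positive mean curvature. Spheres do. So do all closed orientable surfaces when $n=2$, because positive mean curvature can be preserved when handles of codimension at least two are attached to the enclosed region \cite{LM}.

\subsection{General spacetimes}
Define
$$
\tau_-=\sup\Big\{\min_S\theta_\ell\theta_k:\ \Phi:S\to\V\ \mbox{has}\ \theta_\ell<0,\ \theta_k<0\Big\}\in[0,\infty],
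$$
with $\tau_-=0$ if there is no such future-trapped surface. Define $\tau_+$ in the same way using past-trapped surfaces.

\begin{theorem}\label{th:general}
Let $F$ be a non-marginal pair.
\begin{enumerate}
\item[(i)] If $F$ takes both signs, it is realized in every non-empty open subset of $\V$.
\item[(ii)] If $F_\ell,F_k\leq0$ and $F_\ell F_k\not\equiv\tau_-$, then $F$ is realized if and only if $m(F)<\tau_-$.
\item[(iii)] If $F_\ell,F_k\geq0$ and $F_\ell F_k\not\equiv\tau_+$, then $F$ is realized if and only if $m(F)<\tau_+$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Neither component vanishes identically, so the two signs can be found in different components. Exchanging the names of $\ell$ and $k$ if necessary, assume that $F_\ell$ is positive somewhere and $F_k$ is negative somewhere.

Take normal coordinates at a point of the open set. In their hyperplane $t=0$ place a copy of $S$ with Euclidean mean curvature $h>0$, and shrink it by a factor $\epsilon$. The rescaled metrics converge smoothly to the flat one. With $\ell$ pointing outwards, therefore,
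$$
\theta=\frac{1}{\sqrt2\,\epsilon}\big((h,-h)+o(1)\big).
$$
For small $\epsilon$ these values are interior to $\C(F)$, and Theorem \ref{th:approx} applies.

(ii) The interior of $\C(F)$ is $\{y_1<0,\ y_2<0,\ y_1y_2>m(F)\}$. If $m(F)<\tau_-$, some surface has its expansions in this set, and Theorem \ref{th:approx} applies.

Conversely, let $\Phi$ realize $F$. If $F_\ell F_k$ is not constant, Lemma \ref{lem:push} gives a surface with expansions in the interior of $\C(F)$, so $m(F)<\tau_-$. If $F_\ell F_k$ is constant, then $m(F)\leq\tau_-$ by definition, and equality is excluded by hypothesis.

Part (iii) is the time reverse of (ii).
\end{proof}

\subsection{Some particular spacetimes}
In the following cases the borderline can be settled too, and in the last three so can the marginal pairs. A closed acausal surface in Minkowski spacetime projects onto an imbedded hypersurface of $\R^{n+1}$, so that one null normal points outwards and the other inwards.

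\begin{theorem}\label{th:special}
\begin{enumerate}
\item[(i)] If $\V$ has an everywhere timelike Killing field, a non-marginal pair is realized if and only if it takes both signs.
\item[(ii)] In de Sitter spacetime of unit radius, a non-marginal pair is realized if and only if $2F_\ell F_k<n^2$ at some point.
\item[(iii)] In Minkowski spacetime, a pair is realized by an acausal surface with $\ell$ pointing outwards if and only if $\max F_\ell>0>\min F_k$.
\item[(iv)] In four-dimensional Minkowski spacetime, a pair on $S^2$ is realized if and only if it is non-marginal and takes both signs.
\item[(v)] In the four-dimensional Kruskal spacetime, every pair on $S^2$ is realized.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $F$ does not take both signs, a surface realizing it has $H\not\equiv0$ causal with a fixed time orientation. This contradicts the identity $\int_Sg(H,X)=0$, valid for every Killing field $X$ \cite{MS}. The converse is Theorem \ref{th:general}(i).

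(ii) Write $g=-dt^2+\cosh^2t\,d\Omega^2_{n+1}$. At a minimum of $t$ on a future-trapped surface, $\partial_t$ is normal, and (\ref{hess}) gives $0>\theta_{\partial_t}\geq n\tanh t>-n$. At that point $2\theta_\ell\theta_k\leq\theta_{\partial_t}^2<n^2$. The past-trapped case is symmetric, and any other surface has $\theta_\ell\theta_k\leq0$ somewhere. This proves necessity.

A copy of $S$ in the unit sphere $S^{n+1}$, with mean curvature $h$, has $2\theta_\ell\theta_k=n^2\tanh^2t-h^2/\cosh^2t$ when placed at time $t$. Letting $t\to\pm\infty$ gives $\tau_\pm=n^2/2$, and Theorem \ref{th:general} gives sufficiency.

(iii) The proof of Theorem \ref{th:general}(i) produces surfaces $C^1$ close to a closed surface imbedded in $t=0$. Such surfaces are acausal, which proves sufficiency.

For necessity, choose the spatial origin off the projection of the surface, and let $f=|\mathbf{x}|-t$ attain its maximum over the surface at $q$. The null vector $N=\nabla f=(1,\mathbf{x}/|\mathbf{x}|)$ is normal at $q$, and (\ref{hess}) gives
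\begin{equation}
K_N\geq\Phi^*\Hess f=\gamma/|\mathbf{x}|>0\quad\mbox{at } q. \label{touch}
\end{equation}
Suppose that a point $q'$ of the surface projects onto the radial ray through $\mathbf{x}(q)$, at a distance $s>0$ beyond it. Then $f(q')\leq f(q)$ gives $t(q')-t(q)\geq s$, contrary to acausality. The ray thus escapes to infinity without meeting the projection again, so $N$ points outwards and $\theta_\ell(q)>0$. Time reversal gives a point where $\theta_k<0$.

(iv) By (i), only marginal pairs have to be excluded. This follows from a known formula \cite{Ko}, whose proof we recall. Scale a null normal to $N=(1,G)$, with $G:S\to S^2$. The map $X\mapsto X-X^0N$ is a bundle isometry from $TS$ to $G^*TS^2$, and it carries the endomorphism $K_N$ to $dG$. Hence $\chi(S)=2\deg G$ and
\begin{equation}
\int_S\det K_N=2\pi\chi(S). \label{deg}
\end{equation}
If $\theta_N\equiv0$, then $\det K_N\leq0$, so $S$ is not a sphere.

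(v) Let $r_0$ be the Schwarzschild radius. Round spheres in the black and white hole regions have $\theta_\ell\theta_k=2r^{-2}(r_0/r-1)$, so $\tau_\pm=\infty$. This covers the non-marginal pairs. In Kruskal coordinates, the section $V=f$ of the horizon $U=0$, with $\ell=\partial_V$, has $\theta_\ell=0$. Applying (\ref{hess}) to the function $V$ gives $\theta_k=\Delta f-f/r_0^2$. This operator is onto, which covers the marginal pairs.
\end{proof}

\section{The primary global classification}
\label{sec:primary}
In \cite{S1} each point receives a letter according to the signs of $(\theta_\ell,\theta_k)$. The letter S stands for $(0,0)$. The other eight, in cyclic order, are
\begin{center}
\begin{tabular}{cccccccc}
sE & E & sE$'$ & M$'$ & sC & C & sC$'$ & M\\ \hline
$(+,0)$ & $(+,+)$ & $(0,+)$ & $(-,+)$ & $(-,0)$ & $(-,-)$ & $(0,-)$ & $(+,-)$
\end{tabular}
\end{center}
The {\em type} of a surface, or of a pair, is the set of letters which appear.

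By connectedness, a type either contains S or consists of consecutive letters of this cycle. Conversely, every such set is the type of a pair. To see this, take a smooth path $[0,1]\to\R^2$ visiting exactly the corresponding regions, and compose it with a smooth function from $S$ onto $[0,1]$. There are therefore exactly
$$
2^8+(8\cdot7+1)=313
$$
types.

Each type determines the cone $Q=I_\ell\times I_k$, and the types can be counted by their cones. An axis contains 6 types, so 11 types are marginal. A closed quadrant contains $2^3+6=14$ types, of which 5 are marginal, leaving 9. A closed half-plane contains $2^5+15=47$, of which 8 are marginal and 18 have a quadrant as their cone, leaving 21. The remaining $313-11-4\cdot9-4\cdot21=182$ types have $Q=\R^2$. Theorem \ref{th:general} now gives Table \ref{t1}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|c|l}
Cone $Q$ & Types & Realized by closed surfaces\\ \hline
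whole plane & 182 & in every open set\\
half-plane & $4\times21$ & in every open set\\
quadrant of M or M$'$ & $2\times9$ & in every open set\\
quadrant of C & 9 & if $\tau_->0$\\
quadrant of E & 9 & if $\tau_+>0$\\ \hline
\end{tabular}
\caption{\small The nine classes of non-marginal types. In the last two rows the condition is also necessary, except possibly for sC-sC$'$-S and sE-sE$'$-S.\label{t1}}
\end{center}
\end{table}

\begin{corollary}\label{cor}
Let $n=2$.
\begin{enumerate}
\item[(i)] The 284 types in the first three rows of Table \ref{t1} are realized, for every genus, in every open set of every spacetime. No other type is realized by a sphere in Minkowski spacetime.
\item[(ii)] For each genus, exactly 233 types are realized by closed acausal surfaces in Minkowski spacetime, with $\ell$ pointing outwards. They are those whose cone contains the quadrant of M.
\item[(iii)] All 313 types are realized by spheres in the Kruskal spacetime, and by discs in every open set of every spacetime.
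\item[(iv)] A closed surface with $g(H,H)\not\equiv0$ is a $C^1$ limit of surfaces of a given non-marginal type if and only if its expansions lie in the cone of that type.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i), (ii) and the first half of (iii) follow from Theorems \ref{th:general} and \ref{th:special}, with $233=182+2\cdot21+9$. For discs, extend a pair from a hemisphere to $S^2$ so that both components change sign, realize it by Theorem \ref{th:general}(i), and restrict.

For (iv), a pair $F$ whose type has at least two letters satisfies $m(F)=0$. Then $\C(F)=Q$, and Theorem \ref{th:approx} gives both implications. If the type has one letter, choose any $F$ with $\C(F)=Q$, and use Theorem \ref{th:approx}(i) and Lemma \ref{lem:push}.
\end{proof}

\section{Discussion and lines of research}
\subsection{Trapped surfaces and their relatives}
The nine types whose cone is the quadrant of C are the future-trapped surfaces and their almost, partly, feebly, weakly, nearly and null trapped variants, in the terminology of \cite{S1}. By Corollary \ref{cor}(iv), if a closed surface has any of these types other than the null one, then all nine types occur arbitrarily close to it. Thus the trapping hypothesis of Penrose's theorem \cite{P} is equivalent to the existence of a closed surface of any one of the eight non-null types.

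Lemma \ref{lem:push} has precedents here. A deformation making a single expansion strictly negative is used in \cite{AM}, and in \cite{EC} strict trapping is obtained by perturbing the metric.

\subsection{$\varhexstar$-Surfaces}
\label{subsec:star}
These are the surfaces whose mean curvature vector is everywhere causal or zero. Let $z$ be the height function on $S^2$ and take $F=(z,z)$. Theorem \ref{th:general} gives, in any spacetime, a sphere which is past-trapped on one open hemisphere and future-trapped on the other, with $H=0$ on the equator. In Minkowski spacetime it may be chosen acausal. This answers the question of \cite{MS} and disproves the conjecture of \cite{S1}. Moreover, a pair of type E-S-C has $\C(F)=\R^2$, so surfaces of this type are $C^{1,\alpha}$-dense among {\em all} closed surfaces.

The type sE-S-sC$'$ is also among the 233, and it is realized arbitrarily $C^1$ close to a round sphere in $t=0$. Extend $t$ radially from such a surface and cut it off. The surface then bounds a ball in a spacelike slice of Minkowski spacetime which is flat outside a compact set. Its mean curvature in the slice equals the absolute value of its expansion along the unit normal of the slice. It is therefore a generalized apparent horizon in the sense of Bray and Khuri \cite{BK}, whose version of the Penrose inequality was disproved in the Kruskal spacetime in \cite{CM}.

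This contradicts the statement in \cite{Kh} that slices of Minkowski spacetime contain no such horizons. No attempt is made here to locate the faulty step in that paper. As an independent check, the Appendix gives an acausal sphere of this type which can be verified by hand.

\subsection{What remains open}
Marginal pairs are not decided in a general spacetime. Case (B) of Theorem \ref{th:approx} shows that a single surface with $\theta_\ell\equiv0$ and $W\not\equiv0$ yields all pairs $(0,F_k)$ with $F_k$ changing sign, but it does not supply that first surface. The borderline $F_\ell F_k\equiv\tau_\pm$ is also left open in general.

The construction does not control the shears, on which the secondary classification of \cite{S1} depends, and new obstructions appear at that level. For instance, no closed surface in four-dimensional Minkowski spacetime has $K_\ell$ and $K_k$ semi-definite with a common sign at each point. The Gauss equation would make its curvature non-positive, whereas (\ref{touch}) and (\ref{deg}) would give $\chi(S)>0$.

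\section*{Appendix}
\subsection*{Proof of Lemma \ref{lem:mix}}
{\em Weights.} A convex set and its closure have the same relative interior. By Lemma \ref{lem:hull} and compactness, there are therefore finitely many vectors $v_i=B_{s_i}F(p_i)$, with $p_i\in S$, whose convex hull contains $\theta_*(S)$ in its interior relative to $Y$.

An interior point is a convex combination of the $v_i$ with all weights positive. Near that point the weights can be chosen as affine functions, since the $v_i$ span $Y$ affinely. A partition of unity then gives smooth functions $\lambda_i>0$ on $S$ with
$$
\sum_i\lambda_i=1,\qquad\sum_i\lambda_iv_i=\theta_* .
$$

{\em Boosts.} The space $Y$ is invariant under $J$, so the $Jv_i$ span it. The map
$$
Y\ni\zeta\longmapsto\sum_i\lambda_i(x)B_{\zeta\cdot Jv_i}v_i\in Y
$$
sends $0$ to $\theta_*(x)$. Its derivative there is $\sum_i\lambda_i\,Jv_i\otimes Jv_i$, which is positive definite on $Y$. By the inverse function theorem and the compactness of $S$, it takes the value $\theta_*(x)+w$ at a point $\zeta(x,w)$ depending smoothly on $x\in S$ and on $w$ in a small closed ball $Y_0$. With $u^i=s_i+\zeta\cdot Jv_i$ this reads
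\begin{equation}
\sum_i\lambda_i(x)B_{u^i(x,w)}F(p_i)=\theta_*(x)+w . \label{avg}
\end{equation}

{\em Fine mixing.} Divide $S$ into finitely many Borel cells of diameter less than $1/j$. Divide each cell into parts, one for each $i$, whose volumes are the integrals of the $\lambda_i$ over the cell. Let $E_{ij}$ be the union of the $i$-th parts. Testing against continuous functions shows that $1_{E_{ij}}\to\lambda_i$ weakly-$*$ in $L^\infty$ as $j\to\infty$.

By regularity of the measure and Vitali's covering theorem, there are sets $A_{ij}$, disjoint for fixed $j$, which differ from the $E_{ij}$ by volume less than $1/j$ and are finite unions of disjoint small closed geodesic balls. Then $1_{A_{ij}}\to\lambda_i$ weakly-$*$, and the volume of $S\setminus\bigcup_iA_{ij}$ tends to zero.

{\em Diffeomorphisms.} To each ball of $A_{ij}$ assign a point of the open set $\{|F-F(p_i)|<1/j\}$, using distinct points for distinct balls. Since $S$ is connected and $n\geq2$, some diffeomorphism isotopic to the identity sends the centres to these points. Precede it by sufficiently strong radial contractions of the balls, supported in slightly larger disjoint balls. The result $\psi_j$ satisfies
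$$
|F\circ\psi_j-F(p_i)|<1/j\quad\mbox{on } A_{ij}.
$$

Finally, choose smooth functions $0\leq\chi_{ij}\leq1$, equal to $1$ on $A_{ij}$ and with disjoint supports for fixed $j$. Put $u_j=\sum_i\chi_{ij}u^i$. The required bounds are clear. For continuous $w$, the difference
$$
F_j[w]-\sum_i1_{A_{ij}}B_{u^i(\cdot,w)}F(p_i)
$$
is uniformly bounded and tends to zero in measure, hence in $L^p$. By (\ref{avg}), the sum tends weakly to $\theta_*+w$. \qed

\subsection*{An explicit sphere}
Choose smooth functions $\mu(s)$ and $b(s)$ on $\R$ as follows. The function $\mu$ vanishes on $[-1,1]$, has $\dot\mu>0$ elsewhere, and equals $s$ for $|s|\geq2$. The function $b$ equals $0$ for $s\leq-1$ and $\pi$ for $s\geq1$, with $\dot b>0$ in between. Put
$$
a=2\arctan e^{2\mu-s},\qquad\sigma=\frac{a+b}2,\qquad\delta=\frac{a-b}2\in\Big(-\frac\pi2,\frac\pi2\Big).
$$
In cylindrical coordinates $(t,r,\varphi,z)$ of Minkowski spacetime, rotate a curve with $r>0$ and
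$$
\dot t=r\,\frac{\sin\delta}{\cos\delta},\qquad
\dot r=r\,\frac{\cos\sigma}{\cos\delta},\qquad
\dot z=-r\,\frac{\sin\sigma}{\cos\delta}.
$$
The induced metric is $r^2(ds^2+d\varphi^2)$. On each end $|s|\geq2$, $r$ is a multiple of $e^{-|s|}$, and $t$ and $z$ are affine functions of $r^2$. The surface therefore closes smoothly at two poles.

The vectors
$$
\partial_t+\sin a\,\partial_r+\cos a\,\partial_z,\qquad
\partial_t-\sin b\,\partial_r-\cos b\,\partial_z
$$
are independent future null normals. Their expansions are, respectively,
$$
\frac{\dot a+\sin a}{r}=\frac{2\dot\mu\sin a}{r}\geq0,\qquad
-\frac{\dot b+\sin b}{r}\leq0 .
$$
The first vanishes exactly for $|s|\leq1$ and the second exactly for $|s|\geq1$. The type is thus sE-S-sC$'$.

Moreover,
$$
-\dot z+\dot t=\frac{2r\sin\frac a2\cos\frac b2}{\cos\delta}\geq0,\qquad
-\dot z-\dot t=\frac{2r\cos\frac a2\sin\frac b2}{\cos\delta}\geq0 .
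$$
Hence $|\Delta t|\leq|\Delta z|$ between any two points. For distinct values of $s$, equality requires that both lie in $s\leq-1$ or both in $s\geq1$, where $r$ is strictly monotone. Distinct points are therefore spacelike separated, and the sphere is imbedded and acausal.

\end{document}
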